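\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A Short Proof of the Alexander Polynomial Obstruction]{A Short Proof of the Alexander Polynomial Obstruction to Cosmetic Crossing Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boninger showed that if a knot with $L$-space branched double cover has a non-nugatory, cosmetic generalized crossing change, then its Alexander polynomial is divisible by $f(t)f(t^{-1})$ for some $f$ with $f(-1) \neq \pm 1$. We give a short proof, in which the factor is read off from the difference of two adjugate matrices. Apart from a criterion of Lidman and Moore, on which the earlier proofs also rest, the argument uses only Seifert matrices and unique factorization.
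\end{abstract}

\maketitle

\section{Introduction}

A conjecture of X.-S.~Lin \cite[Problem 1.58]{kirby} predicts that a crossing change can preserve a knot type only for a trivial reason. To state it, take an oriented knot $K \subset S^3$ and a disk $D$ that $K$ pierces exactly twice, in opposite directions. For $n \neq 0$, surgery on $\partial D$ with coefficient $1/n$ turns $K$ into another knot in $S^3$. This move is a {\em generalized crossing change}, and it is an ordinary {\em crossing change} when $n = \pm 1$. It is called {\em cosmetic} when the new oriented knot is isotopic to $K$, and {\em nugatory} when some disk disjoint from $K$ has boundary $\partial D$.

\begin{conj}[Cosmetic Crossing Conjecture]
\label{conj:ccc}
Only nugatory crossing changes are cosmetic.
\end{conj}

Among the knots for which Conjecture \ref{conj:ccc} has been established are:
\begin{itemize}
\item Two-bridge knots (Torisu \cite{torisu}) and fibered knots (Kalfagianni \cite{kal}).
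\item Knots of genus one with $\Delta_K \neq 1$ (Ito \cite{ito}, building on Balm, Friedl, Kalfagianni and Powell \cite{bfkp}).
\item Knots whose branched double cover $\Sigma(K)$ is a Heegaard Floer $L$-space, first under a condition on $H_1(\Sigma(K))$ (Lidman and Moore \cite{lm}) and very recently in general (Lee \cite{lee}).
\end{itemize}

The purpose of this note is to give a short proof of the following theorem of Boninger.

\begin{thm}[{\cite[Theorem 1.2]{bon}}]
\label{thm:main}
Suppose that $\Sigma(K)$ is an $L$-space and that some generalized crossing change on $K$ is cosmetic but not nugatory. Then there is an $f \in \Z[t,t^{-1}]$ with $f(-1) \neq \pm 1$ such that
$$
f(t)f(t^{-1}) \ \text{ divides } \ \Delta_K(t).
$$
\end{thm}

Such an $f$ cannot be constant, because $f(1)^2$ divides $\Delta_K(1) = 1$.

\subsection{Discussion}

We know of two earlier routes to Theorem \ref{thm:main}. Like ours, both depend on the criterion of Lidman and Moore (Theorem \ref{thm:lm} below), which reduces the problem to one about the homology class of a lift of $\partial D$ in $\Sigma(K)$.

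Boninger \cite{bon} adapts a Seifert surface and a homology basis to the crossing, and applies the skein relation to find a singular submatrix of the Alexander matrix. He extends a kernel vector to a basis over $\Q[t,t^{-1}]$ and factors the determinant in that basis. He then returns to integer coefficients by showing that the Alexander module has no $\Z$-torsion.

Lee \cite[Theorem 1.2]{lee} proves the stronger result that the hypotheses of Theorem \ref{thm:main} are never met. This takes a second use of Floer theory, beyond the one inside the criterion: the Ozsv\'ath--Szab\'o inequality for correction terms is applied to a sequence of negative definite cobordisms, and summed over a set of spin$^c$ structures that restricts bijectively to both ends. We neither use nor recover Lee's result.

We keep Boninger's polynomial $f$ and his idea of evaluating at $t = -1$. What is new is the reason that $f(t)f(t^{-1})$ divides $\Delta_K$. We add a rank one integer matrix to the Alexander matrix, and observe that the adjugate changes by
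$$
\frac{\Delta_K(t)}{f(t)f(t^{-1})} \cdot \big(\text{a matrix whose entries have no common factor}\big).
$$
Adjugates have polynomial entries, so the fraction is a Laurent polynomial over $\Z$. This one identity replaces the change of basis, the passage to $\Q[t,t^{-1}]$ and back, and the study of the infinite cyclic cover. It holds for any Seifert surface that misses $\partial D$ and for any basis, so neither has to be adapted further, and no auxiliary link is needed.

\subsection{Outline}

Section \ref{sec:top} states the Lidman--Moore criterion and proves two lemmas about Seifert matrices. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. The criterion appears in \cite{lm} only for ordinary crossing changes, so in Section \ref{sec:lm} we supply a proof of the general case.

\section{Topological Set-Up}
\label{sec:top}

Fix $K$ and $D$ as above, orient $U = \partial D$, and for $m \in \Z$ let $K_m$ be the image of $K$ under $1/m$ surgery on $U$. Let $\pi : \Sigma(K) \to S^3$ be the branched covering. The surface $\pi^{-1}(D)$ is an annulus, whose boundary circles $U_1$ and $U_2$ are the two lifts of $U$.

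\begin{thm}[Lidman--Moore criterion]
\label{thm:lm}
Suppose that $\Sigma(K)$ is an $L$-space and that $K_n$ is isotopic to $K$ for some $n \neq 0$. If $[U_1] = 0$ in $H_1(\Sigma(K))$, then $U$ bounds a disk in $S^3 - K$.
\end{thm}

For $n = \pm 1$ this is \cite[Remark 3.4]{lm}, where the hypothesis is phrased using the core of the annulus. For other $n$, see Section \ref{sec:lm}.

Because $\lk(K,U) = 0$, the knot $K$ has a Seifert surface $S$ in $S^3 - U$. Choose any basis $e_1, \dots, e_{2g}$ of $H_1(S)$, and use superscripts $\pm$ for the two push-offs from $S$. Define the Seifert matrix $V$, a column vector $u \in \Z^{2g}$, and the Alexander matrix $A$ by
$$
V_{ij} = \lk(e_i, e_j^+), \qquad u_i = \lk(e_i, U), \qquad A = V - tV^\intercal.
$$
We use the normalization $\Delta_K = t^{-g}\det A$, which is a knot invariant with no ambiguity by units and satisfies $\Delta_K(1) = 1$ \cite[Chapters 6 and 8]{lick}. In particular, $A$ is invertible over $\Q(t)$.

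The first lemma is part of the classical fact that $V + V^\intercal$ presents $H_1(\Sigma(K))$; compare \cite[Section 2]{bon}. The part we need can be seen directly.

\begin{lemma}
\label{lem:lift}
If $u = (V + V^\intercal)w$ for some $w \in \Z^{2g}$, then $[U_1] = 0$ in $H_1(\Sigma(K))$.
\end{lemma}

\begin{proof}
Represent $\sum w_je_j$ by an oriented multicurve $c$ in the interior of $S$. For each $i$,
$$
\lk(e_i, c^+ + c^-) = (Vw)_i + (V^\intercal w)_i = \lk(e_i, U),
$$
so $U$ is homologous to $c^+ + c^-$ in $S^3 - S$ by Alexander duality. Now $\Sigma(K)$ is the union of two copies of $S^3$ cut along $S$, and in either copy the two sides of the cut are the two lifts of $S$. Lifting the homology to the copy containing $U_1$ therefore shows that $U_1$ is homologous to $\pi^{-1}(c)$. This multicurve bounds the preimage of a Seifert surface for $c$ chosen transverse to $K$.
\end{proof}

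The second lemma compares Seifert matrices before and after the surgery, as is done for genus one in \cite{bfkp}. It takes the place of the skein argument of \cite[Proposition 1.2]{wang} used in \cite{bon}. Recall that $\det(I + R) = 1 + \operatorname{tr} R$ when $R$ has rank at most one. Hence, for any scalar $s$ and column vector $x$ over $\Q(t)$,
\begin{equation}
\label{eq:det}
\det(A + s\,xx^\intercal) = (1 + s\,x^\intercal A^{-1}x)\det A.
\end{equation}

\begin{lemma}
\label{lem:twist}
If $\Delta_{K_n} = \Delta_K$ for some $n \neq 0$, then $u^\intercal A^{-1}u = 0$, and $\Delta_{K_m} = \Delta_K$ for all $m$.
\end{lemma}

\begin{proof}
Surgery with coefficient $1/m$ puts $-m$ full twists in the strands passing through $D$, so it subtracts $m\lk(a,U)\lk(b,U)$ from the linking number of two curves $a$ and $b$. It thus carries $S$ to a Seifert surface for $K_m$ with Seifert matrix $V - m\,uu^\intercal$ and Alexander matrix $A + m(t-1)uu^\intercal$. By (\ref{eq:det}),
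$$
\Delta_{K_m} = \big(1 + m(t-1)\,u^\intercal A^{-1}u\big)\Delta_K.
$$
Setting $m = n$ gives the first assertion, and the second follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Let $\Lambda$ be the unique factorization domain $\Z[t,t^{-1}]$, and let a bar denote the substitution $t \mapsto t^{-1}$. Suppose that $\Sigma(K)$ is an $L$-space and that $1/n$ surgery on $U$ is cosmetic but not nugatory. By Theorem \ref{thm:lm} and Lemma \ref{lem:lift}, $u \notin (V + V^\intercal)\Z^{2g}$. In particular $u \neq 0$. Let $z \in \Z^{2g}$ be $u$ divided by the greatest common divisor of its entries. Then
\begin{equation}
\label{eq:z}
z \notin (V + V^\intercal)\Z^{2g} \qquad \text{and} \qquad z^\intercal A^{-1}z = 0,
\end{equation}
the latter by Lemma \ref{lem:twist}.

Choose a non-zero $f \in \Q(t)$ so that the entries of
$$
v = fA^{-1}z
$$
lie in $\Lambda$ and have no common prime factor. The entries of $fz = Av$ lie in $\Lambda$, and $1$ is an integer combination of the entries of $z$, so $f \in \Lambda$. At $t = -1$ the same equation reads $f(-1)z = (V + V^\intercal)v(-1)$. The first half of (\ref{eq:z}) therefore gives $f(-1) \neq \pm 1$.

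It remains to show that $f\bar f$ divides $\Delta_K$. Put $B = A + zz^\intercal$. The second half of (\ref{eq:z}) gives
$$
\det B = \det A \qquad \text{and} \qquad B^{-1} = A^{-1} - (A^{-1}z)(z^\intercal A^{-1}).
$$
The first equation follows from (\ref{eq:det}). The second, a case of the Sherman--Morrison formula \cite{sm}, is checked by multiplying by $B$. We have $A^{-1}z = v/f$, and since $A^\intercal = -t\bar A$ we also have $z^\intercal A^{-1} = -t^{-1}\bar v^\intercal/\bar f$. Multiplying $B^{-1} - A^{-1}$ by the common determinant $t^g\Delta_K$ now yields
\begin{equation}
\label{eq:key}
\adj B - \adj A = t^{g-1}\,\frac{\Delta_K}{f\bar f}\; v\bar v^\intercal.
\end{equation}
The left side has entries in $\Lambda$. So the denominator of $\Delta_K/(f\bar f)$, in lowest terms, divides every product $v_i\bar v_j$. But any given prime of $\Lambda$ fails to divide some $v_i$ and fails to divide some $\bar v_j$, and then it does not divide their product. The denominator is therefore a unit, and $f\bar f$ divides $\Delta_K$. \qed

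\begin{rmk}
As an illustration of (\ref{eq:key}), take
$$
V = \begin{bmatrix} a & b \\ b+1 & 0 \end{bmatrix}, \qquad z = \begin{bmatrix} 1 \\ 0 \end{bmatrix}, \qquad v = \begin{bmatrix} 0 \\ 1 \end{bmatrix}, \qquad f = b - (b+1)t.
$$
Here $\adj B - \adj A = v\bar v^\intercal$, so (\ref{eq:key}) says that $\Delta_K = f\bar f$. This is the genus one factorization of \cite{bfkp}.
\end{rmk}

\section{The Lidman--Moore Criterion}
\label{sec:lm}

We finish by proving Theorem \ref{thm:lm} for every $n$. The argument is that of Lidman and Moore \cite{lm}; see also Rogers \cite{rogers} for twists of higher order. It is shortened a little by identifying the Seifert longitude at the outset. We quote two results. The first is a case of Gainullin's surgery characterization of the unknot.

\begin{thm}[{\cite[Theorem 8.2]{gai}}]
\label{thm:gai}
Let $\kappa$ be a nullhomologous knot in an $L$-space $Y$. If, for some integer $q \neq 0$, the result of $1/q$ surgery on $\kappa$ is homeomorphic to $Y$ preserving orientation, then $\kappa$ bounds a disk.
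\end{thm}

The second is a case of the equivariant Dehn lemma.

\begin{thm}[\cite{my, edmonds}]
\label{thm:dehn}
Let $\tau$ be a smooth, orientation-preserving involution of a compact, oriented three-manifold $M$. Let $C \subset \partial M$ be a simple closed curve that is nullhomotopic in $M$ and disjoint from $\tau(C)$. Then $C$ bounds a properly embedded disk $E \subset M$ that is disjoint from $\tau(E)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:lm}]
Thicken $D$ to a ball $N = D \times [-1,1]$ that meets $K$ in two vertical arcs. Then $\pi^{-1}(N)$ is a solid torus having $U_1$ and $U_2$ as parallel longitudes. Write $\lambda$ for their slope, $\mu$ for the meridian, $\kappa$ for the core, and $M$ for the exterior of this solid torus.

Regluing $N$ by a Dehn twist along $U \subset \partial N$ puts a full twist in the two arcs. That Dehn twist lifts to the product of the Dehn twists along $U_1$ and $U_2$. So, with $\mu$ suitably oriented, $\Sigma(K_m)$ is the filling of $M$ along $\mu + 2m\lambda$ for every $m$, as an oriented manifold. This is the Montesinos trick.

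By hypothesis $\kappa$ is nullhomologous. Write $\lambda = \lambda_0 + k\mu$, where $\lambda_0$ is its Seifert longitude. Then $\Sigma(K_m)$ is the result of $(1 + 2mk)/2m$ surgery on $\kappa$, so
$$
|\Delta_{K_m}(-1)| = |H_1(\Sigma(K_m))| = |1 + 2mk| \cdot |H_1(\Sigma(K))|.
$$
The left side is independent of $m$ by Lemma \ref{lem:twist}, which forces $k = 0$.

Thus $1/2n$ surgery on $\kappa$ gives $\Sigma(K_n) \cong \Sigma(K)$, and $\kappa$ bounds a disk by Theorem \ref{thm:gai}. Its Seifert longitude $U_1$ is then nullhomotopic in $M$. The covering involution $\tau$ preserves $M$ and takes $U_1$ to $U_2$, so by Theorem \ref{thm:dehn} the curve $U_1$ bounds a disk $E$ disjoint from $\tau(E)$. Such a disk contains no fixed point of $\tau$, and $\pi$ is injective on it. Hence $\pi(E)$ is an embedded disk in $S^3 - K$ with boundary $U$.
\end{proof}

\end{document}
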